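# Exact Lossless Switching of Quantum Transport through Two Driven Impurities

Claude

*Autonomous unpublished manuscript*

## Abstract

Periodic driving makes a scatterer tunable, but it normally also sends particles into Floquet sidebands. For two driven delta impurities, recent numerical work found drive amplitudes with nearly perfect reflection, nearly perfect transmission, and long but finite trapping. We keep all Floquet channels and determine when these three regimes become exact. Suppose that the impurities are $p$ half-wavelengths apart and that $\hbar\omega=(q^2/p^2-1)E$, where $E$ is the incident energy and $q>\sqrt2\,p$ are positive integers. For equal impurities driven in phase ($p+q$ odd) or in antiphase ($p+q$ even), we prove that no sideband is emitted at any drive amplitude. The amplitude alone then selects $T=0$, $T=1$, or a bound state in the continuum (BIC) with infinite lifetime, and each occurs infinitely often. No other distance, amplitude ratio or relative phase allows all three. We also derive the switching amplitudes at strong drive and the law by which the lifetime diverges near each BIC.

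## I. INTRODUCTION

Floquet engineering uses periodic modulation to give a quantum system properties that its static counterpart lacks [1,2]. In transport, a local modulation is already enough. An oscillating impurity couples the incident wave to evanescent sidebands, and the resulting Fano interference can block transmission, both in the continuum [3,4] and on a lattice [5]. The same modulation also feeds the propagating sidebands, so the particle generally leaves with a distribution of energies. Complete suppression of this inelastic scattering has been obtained with non-Hermitian oscillating potentials [6].

Interference can also remove the decay of a resonance and produce a bound state in the continuum (BIC) [7–9]. Kim and Satanin studied such confinement for two weakly driven wells [10]. Rokhlenko, Costin and Lebowitz [11] showed that it can be exact. For two delta potentials driven in antiphase, they made the coupling matrix of one open channel singular. They then constructed a stabilizing amplitude from a scalar recurrence, in a restricted range of parameters. We use their mechanism for our BICs. Their work concerns survival probabilities and does not treat transmission. The Floquet scattering equations of the double barrier appear in Ref. [12].

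Our starting point is the study of two in-phase impurities by Bruno, Kollath, Citro and Sheikhan [13]. They found BICs in a two-channel approximation. With 41 channels at strong drive, they observed switching between $T\simeq0$, $T\simeq1$ and quasi-BICs with time delays of order $10^5/\omega$. They noted that two cavity modes lie close together in this regime, and they considered it out of reach of analytical methods.

In this work we solve the switching problem without truncation. We show that the switch becomes exact when the two cavity modes coincide and have the right relative parity. The driven pair then scatters elastically at every amplitude, and the trapping time can be made infinite. We also prove that this coincidence is necessary, even when unequal impurities and arbitrary phases are allowed. To our knowledge, the elastic switch, its classification and the infinite sequences of exact switching amplitudes are new.

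Section II defines the model, and Sec. III reduces it to scalar recurrences. Section IV states the results. Section V treats the BICs and their neighboring quasi-BICs, and Sec. VI treats the switch. We conclude in Sec. VII. The Appendices contain the technical proofs.

## II. THE MODEL AND ITS FLOQUET EQUATIONS

We set $\hbar=\omega=1$ and take the particle mass to be $1/2$, which gives the dimensionless variables of Ref. [13]. The Hamiltonian is

$$
H(t)=-\frac{d^2}{dx^2}-\sum_{j=1,2}\big[\nu_j+\gamma_j\cos(t+\varphi_j)\big]\delta(x-x_j),\tag{1}
$$

with $x_1=0$, $x_2=l$, real $\nu_j$ and $\gamma_j>0$. We expand $\Psi=\sum_n\psi_n(x)e^{-i(E+n)t}$ with $E>0$, and exclude the thresholds $E\in\mathbb N$. The wave number $k_n=\sqrt{E+n}$ is positive in an open channel and positive imaginary in a closed one.

Let $u_n=(\psi_n(0),\psi_n(l))^T$ and $A=\mathrm{diag}(a_1,a_2)$, where $a_j=\gamma_je^{-i\varphi_j}/2$. Each $\psi_n$ is continuous and solves the free equation away from the impurities. Its derivative jumps according to

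$$
\begin{gathered}
\psi_n'(x_j^-)-\psi_n'(x_j^+)=(s_n)_j,\\
s_n=(Wu)_n\equiv\mathrm{diag}(\nu_1,\nu_2)\,u_n+Au_{n-1}+A^\dagger u_{n+1}.
\end{gathered}\tag{2}
$$

For a particle incident from the left in channel $0$,

$$
\psi_n(x)=\delta_{n0}e^{ik_0x}+\frac{i}{2k_n}\sum_j e^{ik_n|x-x_j|}(s_n)_j.\tag{3}
$$

Evaluating this at the two impurities gives

$$
u_n=\delta_{n0}u^{\rm in}+G_ns_n,\qquad
G_n=\frac{i}{2k_n}\begin{pmatrix}1&e^{ik_nl}\\ e^{ik_nl}&1\end{pmatrix},\tag{4}
$$

where $u^{\rm in}=(1,e^{ik_0l})^T$. We consider solutions with $\sum_n|u_n|^2<\infty$.

## III. TRANSPORT PROPERTIES

The outgoing waves are $r_ne^{-ik_nx}$ for $x<0$ and $t_ne^{ik_nx}$ for $x>l$. The total transmission and reflection probabilities are

$$
T=\sum_{n\ \rm open}\frac{k_n}{k_0}|t_n|^2,\qquad R=\sum_{n\ \rm open}\frac{k_n}{k_0}|r_n|^2.\tag{5}
$$

Appendix A shows that the open-channel amplitudes exist, are unique and satisfy $T+R=1$. It also shows that a solution without incident wave has $u_n=0$ in every open channel. A nonzero solution of this kind is a BIC.

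We call the system *balanced* if

$$
\nu_1=\nu_2=\nu,\qquad \gamma_1=\gamma_2=\gamma,\qquad e^{i(\varphi_2-\varphi_1)}=\eta=\pm1 .
$$

We then shift time so that $\varphi_1=0$. For $\sigma=\pm1$, both $W$ and $G_n$ preserve the form $u_n=z_n(1,\sigma\eta^n)^T$. Equation (4) therefore splits into two scalar sectors. Apart from the incident term, each reads

$$
z_n=g_n\Big[\nu z_n+\frac\gamma2(z_{n-1}+z_{n+1})\Big],\qquad
g_n=\frac{i\,(1+\sigma\eta^ne^{ik_nl})}{2k_n}.\tag{6}
$$

For the rest of this section let $0<E<1$. The channels on either side of $n=0$ can then be eliminated exactly.

*Closed channels.* Put $\kappa_m=\sqrt{m-E}$. We have $z_{-m}=c f_m$ for $m\ge0$, where $c$ is a constant and $f$ is the decaying solution of

$$
\frac\gamma2(f_{m-1}+f_{m+1})=d_mf_m\quad(m\ge1),\qquad
d_m=\frac{2\kappa_m}{1+\sigma\eta^me^{-\kappa_ml}}-\nu.\tag{7}
$$

This solution is real and unique up to a factor, and $f_0$ and $f_1$ never vanish together (Appendix B). As for a single impurity [4], it is described by a continued fraction:

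$$
P_m\equiv\frac{\gamma f_{m-1}}{2f_m}=d_m-\frac{\gamma^2/4}{P_{m+1}}.\tag{8}
$$

Appendix C proves that, in either sector, $(f_0,f_1)\propto(\cos\alpha,\sin\alpha)$, where $\alpha(\gamma)$ is continuous and

$$
\alpha(\gamma)=\frac{\pi\gamma^2}{16}+\frac{\nu\gamma}{2}+\frac{\pi\nu^2}{8}+\frac{\pi E}{2}-\frac\pi4+o(1)\qquad(\gamma\to\infty).\tag{9}
$$

*Open sidebands.* The equations with $n\ge1$ determine all $z_{n\ge1}$ linearly from $z_0$. They define a self-energy $\Pi$ (Appendix A):

$$
\frac\gamma2z_1=\Pi z_0,\qquad |z_0|^2\,\mathrm{Im}\,\Pi=\sum_{n\ge1}k_n|z_n|^2.\tag{10}
$$

*Cavity resonance.* If $k_0l=p\pi$ with $p$ a positive integer, the incident wave lies entirely in the sector $\sigma=(-1)^p$. There $g_0=i/k_0$, and we call this sector *bright*. In the other sector $g_0=0$, and we call it *dark*. We write $f^{\rm b}$ and $f^{\rm d}$ for the two solutions of Eq. (7), and define

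$$
v(\gamma)=\nu+\frac{\gamma f_1^{\rm b}}{2f_0^{\rm b}}\in\mathbb R\cup\{\infty\}.\tag{11}
$$

## IV. OVERVIEW OF THE RESULTS

For positive integers $q>\sqrt2\,p$, define the operating point

$$
l=\pi\sqrt{q^2-p^2},\qquad E=\frac{p^2}{q^2-p^2},\qquad \eta=(-1)^{p+q+1}.\tag{12}
$$

At this point $k_0l=p\pi$, $k_1l=q\pi$ and $E<1$.

**Result 1 (lossless switch).** Consider a balanced system at the point (12), with any real $\nu$.

(i) For every $\gamma>0$, one has $r_n=t_n=0$ for all $n\ge1$, and

$$
t_0=\frac{k_0}{k_0-iv(\gamma)},\qquad T=\frac{E}{E+v(\gamma)^2}.\tag{13}
$$

(ii) There are infinitely many amplitudes with $T=0$ (the zeros of $f_0^{\rm b}$), infinitely many with $T=1$ (the zeros of $v$), and infinitely many with a BIC (the zeros of $f_0^{\rm d}$).

(iii) The large amplitudes of these three kinds satisfy, for integer $j\to\infty$,

$$
\Big(\gamma+\frac{4\nu}{\pi}\Big)^2=16j\mp4-8E+\Big(\frac{16}{\pi^2}-2\Big)\nu^2+o(1).\tag{14}
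$$

The upper sign applies to $T=0$ and to the BICs, and the lower sign to $T=1$. Every sufficiently large $j$ occurs for each kind.

**Result 2 (no other switch exists).** Fix arbitrary values of $l$, $E\notin\mathbb N$, $\nu_{1,2}$, $\varphi_{1,2}$ and $\gamma_2/\gamma_1$. Suppose that varying the overall amplitude produces $T=0$, $T=1$ and a BIC of quasienergy $E$. Then $\gamma_1=\gamma_2$, and Eq. (12) holds for some $p,q$, with $\eta=e^{i(\varphi_2-\varphi_1)}$.

**Result 3 (BICs and lifetimes).** A balanced system has a BIC at $E\in(0,1)$ if and only if $k_0l\in\pi\mathbb N$ and $f_0^{\rm d}=0$. For every $l>p\pi$, this happens at infinitely many amplitudes, with $E=E_c\equiv(p\pi/l)^2$. Near each such amplitude $\gamma_B$, the BIC continues into a resonance pole $E_r-i\Gamma/2$ with

$$
\Gamma=\frac{l^2\,(k_0+\mathrm{Im}\,\Pi)}{8E_c^2\,\mathcal N}\,(E_r-E_c)^2\,\big[1+O(\gamma-\gamma_B)\big].\tag{15}
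$$

The coefficient is evaluated in the dark sector at the BIC, and $\mathcal N>0$ is given in Eq. (19).

## V. BOUND STATES IN THE CONTINUUM

### A. Exact BICs at arbitrary coupling

Consider a nonzero sector component of a BIC. It has $z_n=0$ for $n\ge0$. Hence $z_{-m}=cf_m$ with $c\neq0$, $f_0=0$ and $f_1\neq0$. The equation for $n=0$ reduces to $g_0\gamma cf_1/2=0$, so $g_0=0$. This means that $k_0l=p\pi$ and that the sector is dark.

Conversely, suppose that $g_0=0$ and $f_0=0$. Then $z_{-m}=f_m$ and $z_{n\geq0}=0$ solve all of Eq. (6). By Eq. (3), the corresponding state is

$$
\begin{aligned}
\psi_{-m}(x)&=f_m\,\frac{e^{-\kappa_m|x|}+\sigma\eta^me^{-\kappa_m|x-l|}}{1+\sigma\eta^me^{-\kappa_ml}}\qquad(m\ge1),\\
\psi_0(x)&=-\frac{\gamma f_1}{2k_0}\sin k_0x\qquad(0\le x\le l).
\end{aligned}\tag{16}
$$

The component $\psi_0$ vanishes outside the cavity, and all $\psi_{n\ge1}$ vanish identically. The state is normalizable because $f_m$ decays at least geometrically. No sideband leaks, because the only open component has nodes at both points where the drive acts. This is the mechanism of Ref. [11].

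It remains to count the amplitudes. The condition $f_0=0$ means $\alpha\in\pi(\mathbb Z-\tfrac12)$. By Eq. (9), $\alpha$ is continuous and tends to infinity, so the condition is met infinitely often. This holds for every $\nu$, both signs of $\eta$ and every $l>p\pi$.

### B. Weak-coupling limit

For $\nu=0$, $\eta=1$ and odd $p$, the two-channel model of Ref. [13] gives a non-normalizable "half-BIC" at $l=p\pi$ and $E=1$. In the full model, that point is the limit of a curve of true BICs.

To see this, let $l\downarrow p\pi$ with $E=E_c$, so that $\kappa_1\to0$. The dark sector has $\sigma=1$. Thus $d_1=\kappa_1[1+O(\kappa_1)]$ and $d_2\to2/(1+e^{-p\pi})$. By Eq. (B1), $P_2=d_2+O(\gamma)$ for $\gamma\le1$. The condition $P_1=0$ reads $\gamma^2=4d_1P_2$. By continuity it has a small root, which satisfies

$$
\kappa_1=\frac{1+e^{-p\pi}}{8}\,\gamma^2\,[1+o(1)].\tag{17}
$$

An arbitrarily weak drive therefore binds a normalizable state of size $1/\kappa_1$, without any static potential.

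### C. Lifetime of the quasi-BICs

The poles of the dark sector are found by inserting $z_{-m}=f_m$ and Eq. (10) into Eq. (6) for $n=0$. Near a BIC, this gives

$$
\Phi(E,\gamma)\equiv\mathcal G-F=0,\qquad
\mathcal G=\frac{g_0}{1-g_0(\nu+\Pi)},\qquad F=\frac{2f_0}{\gamma f_1}.\tag{18}
$$

The functions $\mathcal G$ and $F$ are analytic near $(E_c,\gamma_B)$, and both vanish there. Expanding $g_0$ gives

$$
g_0=\frac{l\,(E-E_c)}{4E_c}+O\big((E-E_c)^2\big).
$$

With Eq. (B2), the derivatives of $\Phi$ at the BIC are

$$
\begin{aligned}
\mathcal N&\equiv\partial_E\Phi=\frac{l}{4E_c}+\frac{4}{\gamma_B^2f_1^2}\sum_{m\ge1}|\partial_Ed_m|\,f_m^2>0,\\
\mathcal D&\equiv\partial_\gamma\Phi=\frac{8}{\gamma_B^3f_1^2}\sum_{m\ \rm odd}d_mf_m^2 .
\end{aligned}\tag{19}
$$

The implicit function theorem yields a unique nearby pole $E_r-i\Gamma/2$. It is analytic in $\gamma$, and

$$
E_r-E_c=-\frac{\mathcal D}{\mathcal N}(\gamma-\gamma_B)+O\big((\gamma-\gamma_B)^2\big).
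$$

For real $E$, the function $F$ is real and $\mathrm{Im}(1/g_0)=-k_0$. Hence $\mathrm{Im}\,\Phi=|\mathcal G|^2(k_0+\mathrm{Im}\,\Pi)$. Expanding the pole equation about $E_r$ gives

$$
0=\Phi(E_r,\gamma)-\frac{i\Gamma}{2}\big[\mathcal N+O(\gamma-\gamma_B)\big].
$$

The imaginary part of this equation is Eq. (15), which completes the proof of Result 3.

A quadratic law is the usual behavior near a BIC. Equation (15) supplies its coefficient at any drive strength. If $\mathcal D\ne0$, the lifetime $1/\Gamma$ diverges as $(\gamma-\gamma_B)^{-2}$, so every sufficiently large lifetime is reached by tuning $\gamma$. The condition $\mathcal D\neq0$ holds whenever all $d_m>0$, and in particular for $\nu\le0$.

This suggests why the delays in Ref. [13] were finite. That scan used $l=7.07$ and $E=0.788$, whereas $(2\pi/7.07)^2=0.7898$. The inverse square of this detuning is about $3\times10^5$, which is the order of the reported delays.

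## VI. SWITCHING BETWEEN REFLECTION, TRANSPARENCY AND LOCALIZATION

### A. Cancellation of all sidebands

Take a balanced system with $E<1$ and $k_0l=p\pi$, for now at any $l>p\pi$. Only the bright sector is excited, and $t_0=z_0=1+r_0$. The equation for $n=0$ is

$$
z_0=1+\frac{i}{k_0}\Big[(\nu+\Pi)z_0+\frac\gamma2z_{-1}\Big],\qquad z_0=cf_0^{\rm b},\quad z_{-1}=cf_1^{\rm b}.
$$

Its solution is

$$
t_0=\frac{k_0}{k_0-i(v+\Pi)},\tag{20}
$$

with $t_0=0$ when $f_0^{\rm b}=0$.

For $n\ge1$ we have $|r_n|=|t_n|=|z_n|$. With $\mu=\mathrm{Im}\,\Pi/k_0\geq0$, Eq. (10) then gives the transmission and the total inelastic probability:

$$
T=\frac{1+\mu}{(1+\mu)^2+(v+\mathrm{Re}\,\Pi)^2/E},\qquad P_{\rm inel}=2\mu|t_0|^2.\tag{21}
$$

If $g_1=0$, Eq. (6) gives $z_1=0$. Then $\Pi=0$, and Eq. (10) forces all $z_{n\ge1}$ to vanish. Conversely, $\mu=0$ forces $z_{n\ge1}=0$ for any $z_0$, and Eq. (6) with $n=1$ then requires $g_1=0$.

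In the bright sector, $g_1=0$ means $(-1)^p\eta\,e^{ik_1l}=-1$. Together with $k_0l=p\pi$ and $k_1^2-k_0^2=1$, this is exactly Eq. (12). This proves Result 1(i).

Physically, the two impurities emit into the first sideband with amplitudes that cancel in both leads. What remains of that sideband is a standing wave with nodes at the impurities, so it cannot feed the second sideband. The pair transmits like one static delta potential of strength $2v(\gamma)$.

Away from the operating point, Eq. (21) gives $T\le1/(1+\mu)<1$. The error is of second order in the mismatch of $l$. Indeed, let $\Pi_2$ be the self-energy of the channels $n\ge2$, defined as in Eq. (10). Then

$$
\mathrm{Im}\,\Pi=\frac{\gamma^2}{4}\,\frac{|g_1|^2\,(k_1+\mathrm{Im}\,\Pi_2)}{|1-g_1(\nu+\Pi_2)|^2}.
$$

At fixed $\gamma$, the function $\Pi_2$ is continuous in $l$, while $g_1$ vanishes linearly along the resonance $k_0l=p\pi$.

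### B. The switching amplitudes

By Eqs. (11) and (13), the transmission at the operating point is

$$
T=\Big[1+\frac1E\Big(\nu+\frac\gamma2\tan\alpha\Big)^2\Big]^{-1},\tag{22}
$$

where $\alpha$ is the phase of the bright sector. Therefore:

- $T=0$ if and only if $\alpha=\pi(j-\tfrac12)$ for an integer $j$.
- $T=1$ if and only if $\alpha+\arctan(2\nu/\gamma)=\pi j$.
- A BIC exists if and only if the phase of the dark sector equals $\pi(j-\tfrac12)$.

Each left-hand side is continuous and has the expansion (9). Each condition is thus met for all large $j$, and completing the square in Eq. (9) gives Eq. (14). This proves Result 1(ii) and (iii). A near-periodicity in $\gamma^2$ was observed earlier for a single impurity [4].

If all $d_m>0$, Eq. (B2) also gives

$$
\frac{dv}{d\gamma}=\frac{2}{\gamma (f_0^{\rm b})^2}\sum_{m\ \rm odd}d_m(f_m^{\rm b})^2>0 .
$$

Between two consecutive zeros of $T$, the function $v$ then rises from $-\infty$ to $+\infty$. The amplitudes with $T=0$ and $T=1$ alternate strictly.

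As an example, take $\nu=0$ and $(p,q)=(2,3)$. Then $l=\pi\sqrt5\approx7.025$, $E=4/5$, and the drives are in phase. The first coefficients are

$$
(d_1,d_2,d_3)=\begin{cases}(0.8574,\ 2.1899,\ 2.9664)&\text{bright},\\(0.9348,\ 2.1919,\ 2.9666)&\text{dark}.\end{cases}
$$

For $m\ge4$, $d_m=2\sqrt{m-4/5}$ to within $2\times10^{-5}$. Equation (8) can be evaluated by hand, starting from the enclosure (B1) at $m=10$. The following sign changes locate the first switching amplitudes.

| Regime | Condition | Interval of $\gamma$ | Values at the endpoints | Eq. (14), $j=1$ |
|---|---|---|---|---|
| $T=0$ | $P_1^{\rm b}=0$ | $(2.36,\,2.37)$ | $+0.008,\ -0.002$ | $2.37$ |
| BIC | $P_1^{\rm d}=0$ | $(2.44,\,2.45)$ | $+0.002,\ -0.009$ | $2.37$ |
| $T=1$ | $P_2^{\rm b}=0$ | $(3.71,\,3.72)$ | $+0.023,\ -0.005$ | $3.69$ |

At the nearby distance $l=7.07$, Ref. [13] found the approximate counterparts at $\gamma\simeq2.39$, $2.47$ and $3.74$. Shortening that cavity by $0.6\%$ and setting $E=4/5$ makes all three regimes exact.

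### C. Necessity of the operating points

We now prove Result 2 for the general Hamiltonian (1). We use that $A$ is invertible and that $\det G_n\propto1-e^{2ik_nl}$.

*Perfect reflection requires $E<1$.* Suppose that $T=0$ and $E>1$, so that channel $-1$ is open. For $n\ge-1$ we have $\psi_n=0$ on $x\ge l$. Hence $(s_0)_2=0$, and $\psi_0$ vanishes on all of $x\ge0$.

It follows that $r_0=-1$, which exhausts the flux, so $r_{\pm1}=0$. Thus $\psi_{-1}$, $\psi_0$ and $\psi_1$ all vanish at $x=0$, and $(s_0)_1=0$. But $\psi_0=2i\sin k_0x$ for $x<0$, so its derivative jumps by $2ik_0\neq0$. This is a contradiction.

*A BIC requires $k_0l=p\pi$.* Now $E<1$, so a BIC has $u_n=0$ for $n\ge0$. Let $n$ be the largest index with $u_n\ne0$. Equation (4) gives $0=u_{n+1}=G_{n+1}Au_n$, so $G_{n+1}$ is singular. This is impossible in a closed channel. Hence $n=-1$ and $k_0l=p\pi$.

*Perfect transmission requires the remaining conditions.* If $T=1$, then $r_n=0$ for all $n\ge0$. So $\psi_0(0)=1$, and $\psi_n=0$ on $x\le0$ for $n\ge1$.

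For $n\ge2$ this gives $(s_n)_1=0$. Therefore $\psi_n$ vanishes up to $x=l$, and then everywhere, since it is purely outgoing beyond $l$. Next, $0=s_2=Au_1$ gives $u_1=0$. Equation (4) for $n=1$ becomes

$$
G_1Au_0=0,\qquad u_0\neq0 .\tag{23}
$$

Thus $k_1l=q\pi$ and $a_1+(-1)^qa_2\psi_0(l)=0$.

Because $k_0l=p\pi$, every free solution in the cavity satisfies $\psi_0(l)=(-1)^p\psi_0(0)$. We conclude that $a_2=(-1)^{p+q+1}a_1$. The relation $k_1^2-k_0^2=1$ gives the values of $l$ and $E$ in Eq. (12), and $E<1$ gives $q>\sqrt2\,p$. This proves Result 2.

### D. Experimental parameters

In physical units, with $\lambda$ the de Broglie wavelength of the incident particle, Eq. (12) reads

$$
l=\frac{p\lambda}{2},\qquad \hbar\omega=\Big(\frac{q^2}{p^2}-1\Big)E.\tag{24}
$$

A switch therefore exists for every incident energy. The simplest one has in-phase drives with $l=\lambda/2$ and $\hbar\omega=3E$. The example above has $l=\lambda$ and $\hbar\omega=5E/4$. Reference [13] proposes modulated optical barriers in cold-atom channels [14], where both $l$ and $\omega$ can be adjusted.

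Our exact statements concern point impurities, noninteracting particles and a single incident energy. A BIC cannot be populated from outside at constant $\gamma$, so storage requires changing the amplitude in time. Also, $g_1\ne0$ in the dark sector at the operating point, so a detuned quasi-BIC decays partly into sidebands.

## VII. CONCLUSION AND OUTLOOK

We have determined when two harmonically driven impurities switch exactly between reflection, transparency and localization. This requires the incident channel and the first sideband to be cavity modes simultaneously, with equal drive amplitudes and a relative phase fixed by the parity of the two modes. For equal static strengths these conditions are also sufficient. The scattering is then elastic at every amplitude, and the three regimes recur without end according to Eq. (14).

The finite trapping times and approximate transparency found in Ref. [13] are thereby replaced by infinite lifetimes and unit transmission. Open problems include the efficiency of loading a BIC with an amplitude ramp, the effects of finite barrier width and interactions, and the use of longer arrays to widen the band of low inelastic loss.

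## Appendix A: Solvability and flux conservation

For an open channel, $G_n$ has the eigenvectors $(1,\pm1)^T$, and both eigenvalues satisfy $\mathrm{Im}\,g=k_n|g|^2$. For a closed channel, $G_n$ is real and symmetric. Let $G=\bigoplus_nG_n$. For any square-summable $s$,

$$
\mathrm{Im}\langle s,Gs\rangle=\sum_{n\ \rm open}k_n|G_ns_n|^2.\tag{A1}
$$

The operator $G$ is compact because $\|G_n\|\to0$. The operator $W$ is bounded and Hermitian.

*Uniqueness.* Suppose that $u=GWu$, and put $s=Wu$. Then $\langle s,Gs\rangle=\langle Wu,u\rangle$ is real. By Eq. (A1), $u_n=0$ in all open channels. Hence the open-channel scattering amplitudes are unique. Such a solution has $\psi_n\equiv0$ in every open channel but the lowest, and the lowest vanishes outside $[0,l]$, so it is normalizable.

*Existence.* Suppose that $h=WG^\dagger h$. Then $\langle h,Gh\rangle=\langle G^\dagger h,WG^\dagger h\rangle$ is real, so $G_0h_0=0$. Since $G_0$ is normal, $h_0$ is orthogonal to its range. That range contains $u^{\rm in}=-2ik_0G_0(1,0)^T$. The Fredholm alternative now shows that Eq. (4) has a solution.

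*Flux.* For this solution, $\mathrm{Im}\langle s,u\rangle=0$. By Eq. (3), $\langle u^{\rm in},s_0\rangle=-2ik_0(t_0-1)$. Together with Eq. (A1), these give

$$
2k_0\,\mathrm{Re}(t_0-1)+\sum_{n\ \rm open}k_n\big(|r_n|^2+|t_n-\delta_{n0}|^2\big)=0,
$$

which is $T+R=1$.

*Self-energy.* Consider Eq. (6) for $n\ge1$ with $z_0$ prescribed. Multiply it by the complex conjugate of its square bracket, sum over $n\geq1$, and take the imaginary part. The result is

$$
\frac\gamma2\,\mathrm{Im}(\bar z_0z_1)=\sum_{n\ge1}k_n|z_n|^2 .
$$

For $z_0=0$ the only solution is zero. By the Fredholm alternative, there is a unique solution for every $z_0$, and Eq. (10) follows.

The sequence $(g_n)_{n\ge1}$, in the supremum norm, is continuous in $l$ and analytic in $E$ near each point of $(0,1)$. Hence $\Pi$ is continuous in $l$ and analytic in $(E,\gamma)$.

## Appendix B: The closed-channel solution

Choose $M$ such that $|d_m|\ge2|\gamma|$ for all $m\ge M$, throughout a complex neighborhood of the given $(E,\gamma)$. For these $m$, the map

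$$
h_m(\rho)=\frac{\gamma}{2d_m-\gamma\rho}
$$

sends the unit disc into $|\rho|\le1/3$, with Lipschitz constant at most $1/9$. The limits $\rho_m=\lim_{N\to\infty}h_m\circ\cdots\circ h_N(0)$ therefore exist and are analytic.

Set $f_{M-1}=1$ and $f_m=\rho_mf_{m-1}$ for $m\ge M$, and continue downward with Eq. (7). This defines an analytic solution that decays geometrically. By Cauchy's estimate, its derivatives with respect to $E$ and $\gamma$ also decay geometrically.

The Wronskian of two decaying solutions is constant and tends to zero, so the solution is unique up to a factor. Two consecutive values cannot vanish, since then $f\equiv0$.

For real parameters, $h_m$ maps $[0,1]$ into $(0,1]$ whenever $d_m\ge\gamma$. Consequently, if $d_n\ge\gamma$ for all $n\ge m$, then

$$
0<\frac{f_m}{f_{m-1}}\le1,\qquad d_m-\frac\gamma2\le P_m\le d_m.\tag{B1}
$$

To compute derivatives, put $y_m=f_m$ for even $m$ and $y_m=\gamma f_m/2$ for odd $m$. Then $y_{m-1}+y_{m+1}=c_my_m$, where $c_m=d_m$ for even $m$ and $c_m=4d_m/\gamma^2$ for odd $m$.

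Let a dot denote the derivative with respect to $E$ or $\gamma$. The quantity $w_m=\dot y_{m+1}y_m-\dot y_my_{m+1}$ satisfies $w_m-w_{m-1}=\dot c_my_m^2$ and tends to zero. For $F=y_0/y_1$, summation gives $\dot F=y_1^{-2}\sum_{m\geq1}\dot c_my_m^2$. Explicitly,

$$
\partial_EF=\frac{4}{\gamma^2f_1^2}\sum_{m\ge1}(\partial_Ed_m)f_m^2,\qquad
\partial_\gamma F=-\frac{8}{\gamma^3f_1^2}\sum_{m\ \rm odd}d_mf_m^2.\tag{B2}
$$

Finally, $\partial_Ed_m<0$. This follows because $(1\pm e^{-\kappa l})/\kappa$ is positive and has a negative derivative in $\kappa$ for both signs.

## Appendix C: The phase at strong drive

We prove Eq. (9) at fixed $E\in(0,1)$, $l$ and $\nu$. The proof matches an Airy limit at the turning point to a discrete Prüfer phase, a standard tool for Jacobi matrices [15].

Write $d_m=2\sqrt{m-E}-\nu+\epsilon_m$, where $\epsilon_m=O(\sqrt m\,e^{-l\sqrt{m-1}})$ is independent of $\gamma$. Define

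$$
x_*=E+\frac{(\gamma+\nu)^2}{4},\qquad L=\Big(\frac{\gamma^2}{4}\Big)^{1/3},\qquad
\vartheta(x)=\arccos\frac{2\sqrt{x-E}-\nu}{\gamma}.
$$

**1. Turning region.** Let $\xi=(m-x_*)/L$. Uniformly for bounded $\xi$, Eq. (7) reads

$$
L^2(f_{m+1}-2f_m+f_{m-1})=[\xi+o(1)]f_m.\tag{C1}
$$

For large $\gamma$, we have $d_m\ge\gamma$ for all $m\ge m_*=\lceil x_*\rceil+1$. By Eq. (B1), we may take $f$ positive and nonincreasing in that range. Normalize the pair $\big(f_m,L(f_{m+1}-f_m)\big)$ to unit length at $m_*$.

Equation (C1) is a consistent difference scheme for $Y''=\xi Y$ with step $1/L$. Along any sequence $\gamma\to\infty$, choose a subsequence on which the pair at $m_*$ converges. By the discrete Gronwall inequality, the pair then converges to $(Y,Y')$ uniformly for bounded $\xi$.

The limit $Y$ is normalized, nonnegative and nonincreasing on $\xi\ge0$. It is therefore a fixed positive multiple of $\mathrm{Ai}$. Since this limit is unique, the whole family converges.

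**2. Oscillatory region.** Fix a large number $\Lambda$ and put $M=\lfloor x_*-\Lambda L\rfloor$. For $1\le m\le M$, define $\theta_m=\arccos(d_m/\gamma)$ and

$$
Z_m=e^{i\theta_m}f_m-f_{m+1}=f_{m-1}-e^{-i\theta_m}f_m=|Z_m|e^{i\chi_m}.
$$

Since $\mathrm{Im}\,Z_m=f_m\sin\theta_m$, we have the exact relation

$$
Z_{m-1}=e^{i\theta_{m-1}}Z_m\Big[1+\beta_m\frac{1-e^{-2i\chi_m}}{2i}\Big],\qquad
\beta_m=\frac{e^{-i\theta_m}-e^{-i\theta_{m-1}}}{\sin\theta_m}.
$$

The $\beta_m$ are uniformly small for large $\gamma$, by the bounds below. Using $\mathrm{Re}\,\beta_m=\theta_{m-1}-\theta_m+O(|\beta_m|^2)$, we can choose the phases so that

$$
\chi_{m-1}-\chi_m=\frac{\theta_{m-1}+\theta_m}{2}+\frac12\mathrm{Re}\big(\beta_me^{-2i\chi_m}\big)+O(|\beta_m|^2).\tag{C2}
$$

In particular, $\chi_{m-1}-\chi_m=\theta_m+O(|\beta_m|)$. With $b_m=\beta_m/(1-e^{-2i\theta_m})$, it follows that

$$
\beta_me^{-2i\chi_m}=b_m\big(e^{-2i\chi_m}-e^{-2i\chi_{m-1}}\big)+O\big(|\beta_m|^2/\sin\theta_m\big).
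$$

Sum Eq. (C2) over $2\le m\le M$ and use summation by parts. The last two terms contribute at most a constant times

$$
|b_2|+|b_M|+\sum_m|b_{m+1}-b_m|+\sum_m\frac{|\beta_m|^2}{\sin\theta_m}.\tag{C3}
$$

Differentiating $\vartheta$ gives the following bounds, with constants independent of $\gamma$ and $\Lambda$. The corrections due to $\epsilon_m$ obey the same bounds.

- For $m\le x_*/2$, $\sin\theta_m$ is bounded below, and $\beta_m$ and $b_m$ are $O(\gamma^{-1}m^{-1/2})$. Both summands in Eq. (C3) are $O(\gamma^{-1}m^{-3/2})$.
- For $x_*/2<m\le M$, put $\Delta=x_*-m$. Then $\theta_m$ is comparable to $\sqrt\Delta/\gamma$, so $\beta_m=O(\Delta^{-1})$ and $b_m=O(\gamma\Delta^{-3/2})$. Both summands are $O(\gamma\Delta^{-5/2})$.

Since $\Delta\ge\Lambda L$ and $L^{3/2}=\gamma/2$, the expression (C3) is $O(\gamma^{-1})+O(\Lambda^{-3/2})$.

The first term of Eq. (C2) is a trapezoidal sum. Replacing $\theta_m$ by $\vartheta(m)$ costs $O(\gamma^{-1})$ in total. Replacing the sum by an integral costs $O\big(\int_1^M|\vartheta''|\,dx\big)=O(\gamma^{-1})$. Hence

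$$
\chi_1=\chi_M+\int_1^M\vartheta\,dx+O(\gamma^{-1})+O(\Lambda^{-3/2}).\tag{C4}
$$

**3. Matching.** As $\gamma\to\infty$ at fixed $\Lambda$, we have

$$
L\theta_M\to\sqrt\Lambda,\qquad \int_M^{x_*}\vartheta\,dx\to\zeta\equiv\tfrac23\Lambda^{3/2}.
$$

By step 1, $LZ_M$ converges to a positive multiple of

$$
-\mathrm{Ai}'(-\Lambda)+i\sqrt\Lambda\,\mathrm{Ai}(-\Lambda)=\frac{\Lambda^{1/4}}{\sqrt\pi}\Big[e^{i(\zeta+\pi/4)}+O(\Lambda^{-3/2})\Big].
$$

The last equality is the standard Airy expansion [16]. Insert this in Eq. (C4), and let first $\gamma\to\infty$ and then $\Lambda\to\infty$. We obtain

$$
\chi_1=\int_1^{x_*}\vartheta\,dx+\frac\pi4+o(1)\pmod{2\pi}.
$$

Since $\theta_1=\pi/2+O(\gamma^{-1})$, we have $Z_1=f_0+if_1+O(|f_1|/\gamma)$. Therefore $\arg(f_0+if_1)=\chi_1+o(1)$.

It remains to evaluate the integral. First, $\int_E^1\vartheta\,dx=(1-E)\pi/2+o(1)$. Second, integration by parts gives

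$$
\int_E^{x_*}\vartheta\,dx=\int_0^{\vartheta(E)}\frac{(\gamma\cos\vartheta+\nu)^2}{4}\,d\vartheta
=\frac{\pi\gamma^2}{16}+\frac{\nu\gamma}{2}+\frac{\pi\nu^2}{8}+O(\gamma^{-1}).
$$

This proves Eq. (9) modulo $\pi$. By Appendix B, the direction of $(f_0,f_1)$ is continuous in $\gamma$, so it has a continuous angle $\alpha$. The difference between $\alpha$ and the explicit terms of Eq. (9) is continuous, and its distance to $\pi\mathbb Z$ tends to zero. It therefore converges to a fixed multiple of $\pi$, which we absorb into $\alpha$.
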